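\documentclass[oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qp}{\overline{\mathbb{Q}}_p}
\newcommand{\Fp}{\overline{\mathbb{F}}_p}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ad}{ad}

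\begin{document}

\title{On irreducibility at every prime of six-dimensional compatible systems of $\mathbb{Q}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if one member of a 6-dimensional compatible system of $\Q$ with distinct Hodge--Tate weights is irreducible, then every member is irreducible. No self-duality, purity or parity is assumed, and no prime is excluded. More generally, for any such system of dimension at most 6, the dimensions of the irreducible constituents and the identity component of the algebraic monodromy group are independent of the prime.
\end{abstract}

\maketitle

\section{Introduction}

The $\lambda$-adic representations attached to a cuspidal newform are irreducible for every $\lambda$, by a theorem of Ribet \cite{Ri77}, while those attached to an Eisenstein series are reducible for every $\lambda$. The same uniformity is expected of all compatible systems. We say that a system is \emph{irreducible} if all of its members are.

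\begin{conj}\label{conj}
Let $\M=\{\rho_\lambda\}$ be a compatible system of a number field.
\begin{enumerate}[(i)]
\item After enlarging the coefficients, $\M$ is a direct sum of irreducible compatible systems.
\item The identity component of the algebraic monodromy group of $\rho_\lambda$ is independent of $\lambda$.
\end{enumerate}
\end{conj}

For regular systems of $\Q$, dimension 4 was studied by Hui \cite{Hu23a} and dimension 5 by Duan, Wang and Weiss \cite{DWW24}; see \cite{Hu23b} for polarized automorphic systems of dimension at most 6. The closest earlier work is that of Dai \cite[Theorem 1.3]{Da25}. It shows that if a 6-dimensional regular strictly compatible system of $\Q$ has a member that is irreducible \emph{and essentially self-dual}, then \emph{all but finitely many} members are irreducible. We remove both the hypothesis and the exceptional primes. We also need only weak compatibility (Definition \ref{def:cs}).

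\begin{thm}\label{main}
Let $\{\rho_\lambda:\Gal_\Q\to\GL_6(\ol{E}_\lambda)\}$ be a regular compatible system of $\Q$. If $\rho_{\lambda_0}$ is irreducible for one $\lambda_0$, then $\rho_\lambda$ is irreducible for every $\lambda$.
\end{thm}

This follows from a result that applies to reducible systems as well.

\begin{thm}\label{main2}
Let $\M=\{\rho_\lambda\}$ be a regular compatible system of $\Q$ of dimension $n\le6$, and let $\G_\lambda$ be the algebraic monodromy group of $\rho_\lambda$.
\begin{enumerate}[(i)]
\item The multiset of dimensions of the irreducible constituents of $\rho_\lambda$ is independent of $\lambda$.
\item After identifying each $\ol{E}_\lambda$ with $\mathbb{C}$, the conjugacy class of $\G_\lambda^\circ$ in $\GL_n$ is independent of $\lambda$.
\item After enlarging $E$, the system $\M$ is a direct sum of irreducible compatible systems, which are strictly compatible if $\M$ is, except possibly in the following case: $n=6$ and every $\rho_\lambda$ is a sum of two 3-dimensional representations whose monodromy groups contain $\SL_3$.
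\end{enumerate}
\end{thm}

Thus, for regular systems of $\Q$ of dimension at most 6, Conjecture \ref{conj}(ii) holds in full and Conjecture \ref{conj}(i) holds outside one case. In that case we do not prove that the two summands can be matched compatibly as $\lambda$ varies. Part (iii) extends \cite[Corollary 1.4]{Da25}, where $\M$ is assumed to be pure, essentially self-dual and odd; these assumptions exclude the exceptional case \cite[\S3.3]{Da25}.

There are two main obstacles. The first is pointed out in \cite[\S3.1.3]{Da25}. The system may be induced from 3-dimensional representations of an imaginary quadratic field, and formal characters do not distinguish $\SO_3$ from $\SL_2$ acting through $\mathrm{Std}\oplus1$. We resolve this by a potential automorphy theorem for a single 2-dimensional representation of such a field at an inert prime (Theorem \ref{thm:rank2}). The theorem of Boxer, Calegari, Gee, Newton and Thorne \cite[Theorem C]{BCGNT25} starts from a 2-dimensional compatible system, which is what we have to produce. Matsumoto's potential automorphy theorem for self-dual representations \cite{Ma23} has a local symmetry hypothesis, which he deduces from purity or automorphy. We use the automorphy lifting theorem of \cite{BCGNT25} together with Harris's tensor product trick, in the form of \cite[\S4.1]{BLGGT14}.

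The second obstacle is that a symplectic system could acquire an \emph{even} 2-dimensional constituent at a small prime, where the modularity theorem for odd representations says nothing. We exclude this by showing, at a large prime, that regular essentially self-dual representations of any dimension are odd (Theorem \ref{thm:odd}). In dimension 2 this goes back to Calegari \cite{Ca11}, see also \cite[Proposition 2.5]{CG13}. Our proof adapts a device from \cite{Ma23}. The comparison of semisimple ranks that completes the argument is taken from \cite{Hu23a,Da25}.

\begin{remark}
Three of our inputs are quoted from preprints. Matsumoto's automorphy lifting theorem \cite{Ma23} is used only to prove Theorem \ref{thm:odd}. The cases $p=3$ \cite{Zh24} and $p=2$ \cite{OAI26} of Theorem \ref{thm:FM} are used only to obtain the conclusions at $\lambda\mid3$ and $\lambda\mid2$, and only for constituents of type $\Sp_4$, $\SO_5$ or $\Sp_6$.
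\end{remark}

Section \ref{section2} contains the results that we quote and some elementary lemmas. In Section \ref{section3} we treat induced representations (\S\ref{3.1}), then Lie-irreducible ones (\S\ref{3.2}), and finally deduce the two theorems (\S\ref{3.3}).

\section{Preliminaries}\label{section2}

Galois representations are continuous and unramified almost everywhere, with algebraically closed coefficients. We fix a complex conjugation $c\in\Gal_\Q$. The cyclotomic character $\varepsilon$ has Hodge--Tate weight $-1$, and a bar denotes semisimplified reduction. We write $\Ind_L^K$ for induction from $\Gal_L$ to $\Gal_K$, and $\rho|_L$ for restriction to $\Gal_L$. A de Rham representation is \emph{regular} if its Hodge--Tate weights are distinct at each embedding.

\subsection{Compatible systems}

\begin{defn}\label{def:cs}
Let $K$ and $E$ be number fields. A family of semisimple representations $\rho_\lambda:\Gal_K\to\GL_n(\ol{E}_\lambda)$, indexed by the finite places $\lambda\mid\ell$ of $E$, is called:
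\begin{enumerate}[(i)]
\item a Serre compatible system, if there is a finite set $S$ of primes of $K$ such that, for $v\notin S$ and $v\nmid\ell$, the representation $\rho_\lambda$ is unramified at $v$, and the characteristic polynomial of $\rho_\lambda(\mathrm{Frob}_v)$ lies in $E[T]$ and is independent of $\lambda$;
\item a compatible system, if moreover $\rho_\lambda$ is de Rham at all $v\mid\ell$, is crystalline at those outside $S$, and has labelled Hodge--Tate weights independent of $\lambda$;
\item strictly compatible, if moreover for each $v$ the Frobenius-semisimple Weil--Deligne representation at $v$ is the same for all $\lambda$ with $v\nmid\ell$.
\end{enumerate}
\end{defn}

Condition (ii) is weak compatibility in the sense of \cite[\S5.1]{BLGGT14}. We enlarge $E$ and $S$ without comment. By Chebotarev's theorem, two Serre compatible systems that agree at one $\lambda$ agree at all $\lambda$. If $\{A_\lambda\}$ and $\{\rho_\lambda\}$ are (strictly) compatible and $A_\lambda\subseteq\rho_\lambda$ for all $\lambda$, then the complements form a (strictly) compatible system. By class field theory, every de Rham character lies in a strictly compatible system.

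\subsection{$\lambda$-independence}

For a semisimple $\rho$, let $\G(\rho)$ be the Zariski closure of its image, and let $\G^\der(\rho)$ be the derived group of $\G(\rho)^\circ$. Choose maximal tori $\T'\subseteq\T$ of $\G^\der(\rho)\subseteq\G(\rho)^\circ$. By the \emph{weights} of $\rho$, without further qualification, we mean those of $\T'$. The \emph{semisimple rank} is $\dim\T'$.

\begin{thm}[{\cite{Se81}, \cite[Theorem 3.19, Remark 3.22]{Hu13}}]\label{thm:SH}
In a Serre compatible system, the connectedness of $\G(\rho_\lambda)$ and the conjugacy class of the chain $\T'\subseteq\T$ in $\GL_n$ are independent of $\lambda$.
\end{thm}

\begin{prop}[{\cite[Proposition 5.3.2]{BLGGT14}}]\label{prop:good}
Let $\{\rho_\lambda\}$ be a regular compatible system of $K$. For $p$ in a set of density one, every irreducible constituent $W$ of $\rho_\lambda$ with $\lambda\mid p$ has $\ol W|_{K(\zeta_p)}$ irreducible.
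\end{prop}

\subsection{Lie-irreducibility}\label{sec:blocks}

A representation is \emph{Lie-irreducible} if it is irreducible on every open subgroup. In dimension 2 this means that the semisimple rank is 1, so it passes from one member of a Serre compatible system to all.

Let $\rho$ be a regular semisimple representation of $\Gal_K$. It is multiplicity free on every open subgroup. Hence it is, in a unique way, a sum of irreducible representations of $\G(\rho)^\circ$, which we call its \emph{blocks}. The group $\Gal_K$ permutes the blocks. The irreducible constituents of $\rho$ are the sums over the orbits, so each is induced from a block.

\begin{lem}\label{lem:ind}
Let $\rho$ be a regular semisimple representation of $\Gal_K$.
\begin{enumerate}[(i)]
\item If $\rho=\Ind_L^K\sigma$ with $\sigma$ irreducible, then $\rho$ is irreducible.
\item If $\rho\cong\rho\otimes\eta$, where $\eta$ has prime order and cuts out $L$, then every constituent of $\rho$ is induced from $L$.
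\end{enumerate}
\end{lem}
\begin{proof}
In (i) the blocks form one orbit. In (ii), if $W$ is a constituent, then $W\otimes\eta$ is a constituent with the same Hodge--Tate weights. So $W\cong W\otimes\eta$, and Clifford theory applies.
\end{proof}

The \emph{type} of a block $V$ is the image of $\G^\der(\rho)$ in $\GL(V)$, up to conjugacy. A 1-dimensional block has weight zero. In dimensions 2 to 6 the types are as follows.
\begin{itemize}
\item Self-dual: $\Sym^k\SL_2$ for $1\le k\le5$, $\SO_4$, $\Sp_4$, $\SO_5$, $\SL_2\otimes\SO_3$, $\SO_6$, $\Sp_6$.
\item Not self-dual: $\SL_m$ for $3\le m\le6$, $\Sym^2\SL_3$, $\SL_2\otimes\SL_3$.
\end{itemize}
Here $\Sym^2\SL_2=\SO_3$. A type in the second list has distinct nonzero weights, no two of which are opposite, and within that list it is determined by its dimension and rank.

We call a regular compatible system \emph{uniform} if it is irreducible and the type of its blocks is independent of $\lambda$. By Lemma \ref{lem:ind}(i), a regular representation induced from a character lies in a uniform strictly compatible system.

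\subsection{Weak direct summands}

The following lemma is in the spirit of the weak direct summands of B\"ockle and Hui \cite{BH25}.

\begin{lem}\label{lem:weak}
Let $\rho=W_1\oplus\dots\oplus W_r\oplus A'$ and $A$ be semisimple representations of $\Gal_K$, with $\dim W_i\ge2$ and $\dim A=\dim A'$. Suppose that the characteristic polynomial of $A(g)$ divides that of $\rho(g)$ for all $g$. Suppose that a connected closed subgroup $\bH\subseteq\G(\rho\oplus A)$ acts trivially on $A\oplus A'$ and maps onto each $\SL(W_i)$. Then $A\cong A'$.
\end{lem}
\begin{proof}
The divisibility is a closed condition, so it holds on $\G(\rho\oplus A)$. Fix $g$ in this group. For each $i$ and each eigenvalue $a$ of $A(g)$, the function $h\mapsto\det(gh-a\mid W_i)$ is not identically zero on the irreducible variety $\bH$. Choose $h$ at which none of these functions vanishes. Divisibility at $gh$ then shows that $A(g)$ and $A'(g)$ have the same characteristic polynomial.
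\end{proof}

\subsection{Essential self-duality and oddness}

Suppose that a representation $r$ of $\Gal_\Q$ preserves a nondegenerate bilinear form $b$ up to a multiplier $\mu$. Let $s=1$ if $b$ is symmetric and $s=-1$ if $b$ is alternating. We call $(r,b)$ \emph{odd} if $\mu(c)=s$.

Let $F$ be an imaginary CM field, and let $\mu$ be a character of $\Gal_\Q$. A \emph{polarization} with multiplier $\mu$ of a representation $X$ of $\Gal_F$ is a nondegenerate symmetric or alternating pairing such that
$$\langle X(g)x,X(cgc)y\rangle=\mu(g)\langle x,y\rangle .$$
Its \emph{sign} is $1$ or $-1$ accordingly. If $X$ is irreducible, then $X$ and $\mu$ determine the pairing up to a scalar. For $(r,b)$ as above, $b(x,r(c)y)$ is a polarization of $r|_F$ of sign $s\mu(c)$.

\subsection{Automorphic Galois representations}

Let $F$ be totally real or CM. A representation of $\Gal_F$ is \emph{automorphic} if it is attached to a regular algebraic cuspidal automorphic representation of $\GL_n(\mathbb{A}_F)$. It then lies in a Serre compatible system \cite{HLTT16}.

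\begin{thm}\label{thm:sign}
Let $X$ be an automorphic representation of $\Gal_F$, and let $\mu$ be a de Rham character of $\Gal_\Q$.
\begin{enumerate}[(i)]
\item \textup{(\cite{BC11}, \cite[Theorem 2.1.1]{BLGGT14})} If $F$ is imaginary and $X^c\cong X^\vee\otimes\mu$, then $X$ has a polarization of sign $1$ with multiplier $\mu$. If $F$ is totally real and $X\cong X^\vee\otimes\mu$, then $X$ preserves a nondegenerate form of sign $\mu(c)$ with multiplier $\mu$.
\item \textup{(\cite[Theorem 1.1]{CLH16})} If $F$ is totally real, then $\operatorname{tr}X(c)\in\{0,\pm1\}$.
\end{enumerate}
\end{thm}

For local representations with isomorphic reductions, $X\sim Y$ has the meaning of \cite[\S\S1.3--1.4]{BLGGT14}: they lie on a common component of the lifting ring (away from $p$), or of a potentially crystalline lifting ring (at $p$). This relation is compatible with restriction, duals, sums, tensor products and symmetric powers. At $p$ it is an equivalence relation, and it is insensitive to residually trivial unramified twists. A representation is \emph{potentially diagonalizable} if, over a finite extension, it is $\sim$ to a sum of crystalline characters. This holds for crystalline representations of an unramified extension of $\Q_p$ with Hodge--Tate weights in an interval of length $p-2$ \cite[Lemma 1.4.3]{BLGGT14}.

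\begin{thm}[{\cite[Theorems C and 5.5.1]{BLGGT14}}]\label{thm:PA}
Let $p\ge2(n+1)$, and let $r:\Gal_\Q\to\GL_n(\Qp)$ be regular, potentially diagonalizable at $p$, and odd for some form. If $\ol r|_{\Q(\zeta_p)}$ is irreducible, then $r$ becomes automorphic over a totally real field, and $r$ lies in a strictly compatible system of $\Q$.
\end{thm}

\begin{thm}\label{thm:FM}
For any prime $p$, an irreducible regular representation $f:\Gal_\Q\to\GL_2(\Qp)$ with $\det f(c)=-1$ is a twist of the representation attached to a cuspidal eigenform.
\end{thm}

This is the work of many authors. It was completed by Pan \cite{Pan22} for $p\ge5$, by Zhang \cite{Zh24} for $p=3$, and in \cite{OAI26} for $p=2$.

\begin{lem}\label{lem:lift}
Let $K$ be $\Q$ or an imaginary quadratic field. A representation $\Gal_K\to\SO_3(\Qp)$ that is de Rham (resp.\ crystalline) above $p$ equals $\ad^0U$ for some 2-dimensional $U$ with the same property.
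\end{lem}
\begin{proof}
We have $\SO_3\cong\PGL_2$. A lift $U$ exists by Tate's theorem, and de Rham (resp.\ crystalline) lifts exist locally at each $v\mid p$; see \cite[\S3.2]{Pa19}. The local lifts differ from $U$ by characters. Since $\mathcal O_K^\times$ is finite, class field theory gives a global character with these restrictions to the inertia groups above $p$. Twist $U$ by it.
\end{proof}

\begin{thm}\label{thm:ALT}
Let $F$ be an imaginary CM field, let $p>\max(n^2,2n+2)$, and let $X:\Gal_F\to\GL_n(\Qp)$ be crystalline above $p$. Assume that:
\begin{enumerate}[(i)]
\item $\ol X$ is irreducible and decomposed generic, $\ol X(\Gal_{F(\zeta_p)})$ is adequate, and some element of $\Gal_F\smallsetminus\Gal_{F(\zeta_p)}$ acts on $\ol X$ as a scalar;
\item there is a regular algebraic cuspidal $\pi$, unramified above $p$, whose Galois representation $Y$ satisfies $\ol Y\cong\ol X$, and $Y\sim X$ at every place above $p$.
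\end{enumerate}
Then $X$ is automorphic in each of the following cases:
\begin{enumerate}[(a)]
\item \textup{(\cite[Theorem 3.2.1]{BCGNT25})} $\pi$ has weight zero, and $X$ has Hodge--Tate weights $0,\dots,n-1$ at every embedding;
\item \textup{(\cite[\S4.2.1]{Ma23})} $\pi$ is polarizable, and $Y\sim X$ at every finite place.
\end{enumerate}
\end{thm}

In (b), polarizability serves to ensure local-global compatibility for $\pi$. Decomposed generic \cite[Definition 4.3.1]{ACC23} means that some prime $q\ne p$ splits completely in $F$ and that, at each $v\mid q$, the representation $\ol X$ is unramified with Frobenius eigenvalues satisfying $\alpha_i/\alpha_j\ne q$ for $i\ne j$.

Let $K$ be imaginary quadratic, and let $N\supseteq K$ be a finite Galois extension of $\Q$. We call a CM field $F$ \emph{admissible} (for $N$) if it is Galois over $\Q$ and $F\cap N=K$. A CM field that is Galois over $K$ is Galois over $\Q$, being stable under $c$. Hence a CM extension of an admissible $F$ is admissible if it is Galois over $K$ and linearly disjoint from $NF$ over $F$.

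By \emph{enlarging} $F$ we mean passing to an admissible solvable extension. In this way we can make the completions above finitely many primes contain any given finite extensions \cite[Lemma 4.1.2]{CHT08}. We can also make $F$ contain an imaginary quadratic field in which these primes split.

\begin{lem}\label{lem:adm}
Let $p$ be sufficiently large in terms of $n$, and let $\ol X:\Gal_K\to\GL_n(\Fp)$ be irreducible over $K(\zeta_p)$. Suppose that $N$ contains $\zeta_p$ and the field cut out by $\ol X$. Then $\ol X|_F$ satisfies Theorem \ref{thm:ALT}(i) for every admissible $F$.
\end{lem}
\begin{proof}
Irreducibility over $F(\zeta_p)$ is clear, and it implies adequacy \cite[Appendix]{Th12}. Let $\Gamma$ be the image of $\Gal_K$ under $\ol X\oplus\ol X^c\oplus\ol\varepsilon$, and put $m=2n+1$. We claim that $\ol\varepsilon$ is nontrivial on the centre of $\Gamma$.

Since $\Gamma$ acts semisimply, it has no nontrivial normal $p$-subgroup. By \cite[Theorem 0.2]{LP11} it has normal subgroups $\Gamma_2\subseteq\Gamma_1$ such that $\Gamma_2$ is abelian of order prime to $p$, the quotient $\Gamma_1/\Gamma_2$ is perfect, and $[\Gamma:\Gamma_1]$ is bounded in terms of $m$. Conjugation on $\Gamma_2$ factors through a group $\Delta$ of permutations of the at most $m$ characters of $\Gamma_2$ that occur. For $a\in\Gamma_2$, the element $\prod_{\delta\in\Delta}\delta(a)$ is central in $\Gamma$, and $\ol\varepsilon$ takes the value $\ol\varepsilon(a)^{|\Delta|}$ on it. If the claim fails, then $\ol\varepsilon^{\,m!}$ is trivial on $\Gamma_2$ and hence on $\Gamma_1$. So the order of $\ol\varepsilon|_K$ is bounded, although it is at least $(p-1)/2$. This proves the claim for large $p$.

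Take a central $z$ with $\ol\varepsilon(z)\ne1$, and lift it to $\Gal(NF/F)$. It acts as a scalar on both $\ol X$ and $\ol X^c$. A prime $q$ whose Frobenius in $\Gal(NF/\Q)$ is this lift splits completely in $F$, satisfies $q\not\equiv1\bmod p$, and has scalar Frobenius on $\ol X$ at every $v\mid q$.
\end{proof}

\begin{lem}\label{lem:aux}
Let $p$ be odd, let $k\ge1$, and let $\ol r:\Gal_K\to\GL_n(\Fp)$ be irreducible over $K(\zeta_p)$. There are a totally real cyclic field $L$ of degree $k$ in which $p$ splits completely, and a totally even quadratic character $\xi$ of $\Gal_L$, such that $\ol r\otimes\Ind_L^\Q\ol\xi$ is irreducible over $K(\zeta_p)$.
\end{lem}
\begin{proof}
Let $L$ be the subfield of degree $k$ of $\Q(\zeta_q)$, for a large prime $q$ that splits completely in $\Q(\zeta_{2k},p^{1/k})$. As $L$ is totally ramified at $q$, the representation $\ol r$ stays irreducible over $KL(\zeta_p)$. Let $q'$ be a large prime that splits completely in $L$. Let $\xi$ cut out $L(\sqrt\alpha)$, where $\alpha$ is totally positive, of valuation one at one prime above $q'$ and zero at the others. The $k$ representations $\ol r\otimes\ol\xi^g$ of $\Gal_{KL(\zeta_p)}$, for $g\in\Gal(L/\Q)$, are distinguished by their ramification above $q'$. Now apply Mackey's criterion.
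\end{proof}

\section{The proof}\label{section3}

\subsection{The non-Lie-irreducible case}\label{3.1}

Induction from dimension 2 requires no automorphy.

\begin{prop}\label{prop:ind2}
Suppose that one member of a regular compatible system $\{\rho_\lambda\}$ of $\Q$ is $\Ind_K^\Q\sigma$, where $[K:\Q]\in\{2,3\}$ and $\sigma$ is 2-dimensional and Lie-irreducible. Then the system is uniform.
\end{prop}
\begin{proof}
Let $K_0=\Q$ if $K/\Q$ is Galois, and otherwise let $K_0$ be the quadratic subfield of the Galois closure. Let $\eta$ cut out the cyclic extension $KK_0/K_0$. Then $\rho_\lambda|_{K_0}\cong\rho_\lambda|_{K_0}\otimes\eta$ for one $\lambda$, hence for all. By Lemma \ref{lem:ind}(ii), $\rho_\lambda|_{K_0}$ is induced from a 2-dimensional representation $\sigma_\lambda$. The semisimple rank is positive by Theorem \ref{thm:SH}, so $\sigma_\lambda$ is Lie-irreducible. Conclude by Lemma \ref{lem:ind}(i).
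\end{proof}

For induction from dimension 3 we need the following theorem.

\begin{thm}\label{thm:rank2}
Let $k,k'\ge1$, and let $p$ be sufficiently large in terms of $k$ and $k'$. Let $K$ be an imaginary quadratic field in which $p$ is inert. Let $U:\Gal_K\to\GL_2(\Qp)$ be crystalline at $p$, with Hodge--Tate weights that differ by $k$ at one embedding and by $k'$ at the other. Assume that $\ad^0\ol U|_{K(\zeta_p)}$ is irreducible. Then $k=k'$, and $U$ becomes automorphic over a CM field.
\end{thm}
\begin{proof}
After twisting by a character that is crystalline at $p$, the Hodge--Tate weights are $\{0,k\}$ and $\{0,k'\}$.

\emph{Step 1: $k=k'$.} We use tensor induction, as Calegari \cite{Ca11} does in the ordinary case. Suppose that $k\ne k'$. At a given embedding, $\ad^0U$ and $\ad^0U^c$ have different Hodge--Tate weights. So their reductions are not isomorphic, by Fontaine--Laffaille theory \cite{FL82}. If the reductions became isomorphic over $K(\zeta_p)$, they would differ by a character $\chi$ of $\Gal(K(\zeta_p)/K)$. Determinants would give $\chi^3=1$, and self-duality with Schur's lemma would give $\chi^2=1$, a contradiction. Hence
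$$\operatorname{End}(\ol U\otimes\ol U^c)=(1\oplus\ad^0\ol U)\otimes(1\oplus\ad^0\ol U^c)$$
has 1-dimensional invariants over $K(\zeta_p)$. Since $\ol U\otimes\ol U^c$ is semisimple over that field \cite{Se94}, it is irreducible there.

The tensor induction of $U$ extends $U\otimes U^c$ to $\Gal_\Q$, with $c$ acting by $x\otimes y\mapsto y\otimes x$. It is crystalline with distinct Hodge--Tate weights $0,k,k',k+k'$. It preserves the symmetric form $\det\otimes\det$ with an even multiplier. By Theorem \ref{thm:PA} it is automorphic over a totally real field. But $c$ has trace 2, contradicting Theorem \ref{thm:sign}(ii).

\emph{Step 2: an automorphic lift of $\ol U$ with Hodge--Tate weights $\{0,1\}$.} Fix a finite extension of $K_p$ over which $U\sim\chi_1\oplus\chi_2$, with $\chi_i$ crystalline. We say that we are in the \emph{ordinary case} if one of the $\chi_i$ has all its Hodge--Tate weights zero. Since $K$ has only one place above $p$, this single choice governs all the $p$-adic places of the fields below.

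Choose $L$ and $\xi$ by Lemma \ref{lem:aux}, applied to $\ol U$ and $k$, and put $\ol X=\ol U\otimes\Ind_L^\Q\ol\xi$. Let $N$ be a finite Galois extension of $\Q$ containing $\zeta_p$ and the fields cut out by $\ol U$ and $\xi$.

The obstruction to taking a square root of $(\ol\varepsilon\det\ol U)^{-1}$ lies in $\mathrm{Br}(K)[2]$, so it is killed by prescribing finitely many local extensions. Thus there is a square root $\ol\nu$ over some admissible $F_1$, and $\ol U\otimes\ol\nu$ has determinant $\ol\varepsilon^{-1}$. Choose a totally real field $M$, unramified at $p$, and a prime $\mathfrak p\mid p$ of $M$ over whose residue field $\ol U\otimes\ol\nu$ is defined.

As in \cite[\S1]{Ta02} (see \cite{AN20} for this construction over CM fields), let $Z/F_1$ be the moduli space of polarized abelian varieties $A$ of dimension $[M:\Q]$ with real multiplication by $\mathcal O_M$ and a symplectic isomorphism $A[\mathfrak p]\cong(\ol U\otimes\ol\nu)^\vee$. We take the polarization module to be that of $C\otimes_{\mathbb Z}\mathcal O_M$, for $C$ an elliptic curve. The variety $Z$ is smooth and geometrically connected. Over a $p$-adic field, consider the condition that $A$ have good ordinary reduction (in the ordinary case) or good supersingular reduction (otherwise). This condition is open and Galois invariant. It is satisfied by a suitable $C\otimes\mathcal O_M$ once the field is large enough.

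The variety $\mathrm{Res}_{F_1/\Q}Z$ has real points because $F_1$ is totally imaginary. Apply Moret-Bailly's theorem \cite[Proposition 3.1.1]{BLGGT14} to it. We obtain a point over a totally real Galois field linearly disjoint from $NF_1$, satisfying the above condition at $p$. This gives an admissible $F_2$ and an $A\in Z(F_2)$ with the chosen reduction at every place above $p$.

The $\mathfrak p$-adic part of $H^1(A)$ lifts $\ol U\otimes\ol\nu$. It is regular and irreducible, and it is not induced because $\ad^0\ol U|_{F_2}$ is irreducible. So $H^1(A)$ gives a Lie-irreducible 2-dimensional compatible system with Hodge--Tate weights $\{0,1\}$, whose exceptional set is prime to $p$. By \cite[Theorem 7.1.11]{ACC23}, such a system becomes automorphic, of level prime to $p$, over a CM field that is Galois over $K$ and linearly disjoint over $F_2$ from any given finite extension. So it is automorphic over an admissible $F$. Let $B$ be the twist of its $\mathfrak p$-adic member by the Teichm\"uller lift of $\ol\nu^{-1}$. Then $B$ is automorphic and $\ol B\cong\ol U|_F$.

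\emph{Step 3: two tensor products.} In the ordinary case, enlarge $F$ so that it contains an imaginary quadratic field $K_0$ in which $p$ splits. Otherwise put $K_0=K$. Fix $\tau_0:K_0\to\Qp$, and number the embeddings $s_0,\dots,s_{k-1}$ of $L$ into $\Q_p$. Choose a de Rham character $\psi$ of $\Gal_{K_0L}$ with Hodge--Tate weight $i$ at $(\tau_0,s_i)$ and $k-1-i$ at $(\tau_0c,s_i)$. It exists because $K_0L$ is CM and the sum over each conjugate pair is constant. After a twist of finite order, $\ol\psi=1$. Put
$$I_j=\Ind_{FL}^F(\psi^j\xi)\quad(j=1,2),\qquad X=U|_F\otimes I_1,\qquad Y=B\otimes I_2 .$$
Both $X$ and $Y$ lift $\ol X|_F$, and both have Hodge--Tate weights $0,1,\dots,2k-1$ at every embedding.

We claim that, after enlarging $F$, we have $X\sim Y$ at each $v\mid p$. For a set $\Sigma$ of $\Q_p$-embeddings $F_v\to\Qp$, let $\varphi_\Sigma$ be a crystalline character with Hodge--Tate weight 1 on $\Sigma$ and 0 on the complement $\Sigma'$. Put $D_\Sigma^{(j)}=\varphi_\Sigma^j\oplus\varphi_{\Sigma'}^j$. Comparing characters gives
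\begin{equation}\label{eq:sym}
D^{(k)}_\Sigma\otimes\Sym^{k-1}D^{(1)}_\Sigma\cong\Sym^{2k-1}D^{(1)}_\Sigma\cong D^{(1)}_\Sigma\otimes\Sym^{k-1}D^{(2)}_\Sigma .
\end{equation}
Enlarge $F$ so that $\ol\nu$ is trivial at $v$ and all the local representations under discussion are crystalline and residually trivial. A crystalline character is determined by its Hodge--Tate weights up to an unramified twist. Therefore
$$U\sim D_\Sigma^{(k)},\qquad I_j\sim\Sym^{k-1}D_{\Sigma_0}^{(j)} .$$
Here $\Sigma$ is the set where $\chi_1$ has Hodge--Tate weight $k$, and $\Sigma_0$ is the set of embeddings extending $\tau_0$. The second relation uses that $p$ splits completely in $L$.

In the ordinary case, each of $\Sigma$ and $\Sigma_0$ is empty or everything. Otherwise both are nonempty proper subsets. So the three Barsotti--Tate representations $D^{(1)}_\Sigma$, $D^{(1)}_{\Sigma_0}$ and $B|_{F_v}$ are all ordinary or all non-ordinary. They lift the trivial representation. By \cite[Corollary 2.5.16]{Ki09} and \cite[Proposition 2.3]{Ge06}, the ordinary Barsotti--Tate lifts of the trivial representation lie on one component, and so do the non-ordinary ones. Hence $D^{(1)}_\Sigma\sim D^{(1)}_{\Sigma_0}\sim B$. Using \eqref{eq:sym}, we get
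$$X\sim D_\Sigma^{(k)}\otimes\Sym^{k-1}D_\Sigma^{(1)}\cong\Sym^{2k-1}D_\Sigma^{(1)}\sim\Sym^{2k-1}D_{\Sigma_0}^{(1)}\cong D_{\Sigma_0}^{(1)}\otimes\Sym^{k-1}D_{\Sigma_0}^{(2)}\sim Y,$$
as claimed.

\emph{Step 4: conclusion.} The representation $Y=\Ind_{FL}^F(B|_{FL}\otimes\psi^2\xi)$ is irreducible. By solvable base change and cyclic automorphic induction \cite{AC89,He12}, it is attached to a cuspidal representation of weight zero that is unramified above $p$. By Lemma \ref{lem:adm} and Theorem \ref{thm:ALT}(a), $X$ is attached to a cuspidal $\Pi$.

By strong multiplicity one, $\Pi$ is invariant under twisting by the characters of $\Gal(FL/F)$. So it is automorphically induced from a cuspidal representation of $\GL_2(\mathbb A_{FL})$ \cite{AC89,He12}, which is regular algebraic because $\Pi$ is. Up to a Tate twist, the Galois representation of the latter is a 2-dimensional summand of
$$X|_{FL}=\bigoplus_{g\in\Gal(FL/F)}U|_{FL}\otimes(\psi\xi)^g .$$
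Thus a twist of $U|_{FL}$ by a de Rham character is automorphic, and so is $U|_{FL}$.
\end{proof}

\begin{prop}\label{prop:ind3}
Let $\M=\{\rho_\lambda\}$ be a 6-dimensional regular compatible system of $\Q$ with $\rho_\lambda\cong\rho_\lambda\otimes\eta$, where $\eta$ cuts out a quadratic field $K$. Assume that the semisimple rank is positive and that no member has a block of type $\SL_3$. Then $\M$ is either uniform, or the sum of a uniform 4-dimensional system and a system induced from a character of $\Gal_K$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:ind}(ii), $\rho_\lambda=\Ind_K^\Q\sigma_\lambda$ with $\sigma_\lambda$ semisimple of dimension 3. For each $\lambda$, the hypotheses leave two possibilities:
\begin{enumerate}[(a)]
\item $\sigma_\lambda=\psi\oplus U$, where $U$ is 2-dimensional and Lie-irreducible;
\item $\sigma_\lambda=\psi\otimes\sigma^0$, where $\sigma^0$ has dense image in $\SO_3$.
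\end{enumerate}
In (b) we have $\psi^3=\det\sigma_\lambda$ and $\psi^2\subseteq\Sym^2\sigma_\lambda$. So in both cases $\psi$ is de Rham, and it is crystalline when $\sigma_\lambda$ is. At each embedding, the Hodge--Tate weight of $\psi$ is one of those of $\sigma_\lambda$. By regularity of $\rho_\lambda$, the two Hodge--Tate weights of $\psi$ differ. Hence $K$ is imaginary.

Let $K'$ be the compositum of the finitely many quadratic extensions of $K$ unramified outside $S$. Choose a large prime $p\notin S$ that is inert in $K$ and satisfies Proposition \ref{prop:good} for both $\M|_K$ and $\M|_{K'}$. Fix $\lambda_1\mid p$, and let $\psi$, $U$ and $\sigma^0$ refer to $\lambda_1$. In case (b), write $\sigma^0=\ad^0U$ with $U$ crystalline at $p$, by Lemma \ref{lem:lift}. In both cases the differences $k,k'$ of the Hodge--Tate weights of $U$ are positive and bounded in terms of $\M$.

We check that $\ad^0\ol U|_{K(\zeta_p)}$ is irreducible. In case (b) this holds by the choice of $p$. In case (a), $\ol U|_{K'}$ is irreducible. By Fontaine--Laffaille theory, the ratio of the two characters of inertia at $p$ on $\ol U$ is $\omega^{e_0+e_1p+e_2p^2+e_3p^3}$, where $\omega$ is a fundamental character of level 4 and $e_i\in\{\pm k,\pm k'\}$. For large $p$ this ratio has order greater than 5. So the projective image of $\ol U$ is not $A_4$, $S_4$ or $A_5$. If it were dihedral, the image of inertia would be cyclic of order greater than 2, and would lie in the cyclic subgroup of index 2. Then $\ol U$ would be induced from a subfield of $K'$, which is impossible. By Dickson's theorem the projective image contains a conjugate of the perfect group $\mathrm{PSL}_2(\mathbb F_p)$, and the assertion follows.

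By Theorem \ref{thm:rank2}, there is a finite Galois extension $F/\Q$ containing $K$ over which $U$ lies in a Serre compatible system $\{U_\lambda\}$. All the $U_\lambda$ are Lie-irreducible. Extend $\psi$ to a system $\{\psi_\lambda\}$ of $K$. Put $\sigma'_\lambda=\psi_\lambda|_F\oplus U_\lambda$ if (a) holds at $\lambda_1$, and $\sigma'_\lambda=\psi_\lambda|_F\otimes\ad^0U_\lambda$ if (b) does. Then
$$\rho_\lambda|_F\cong\sigma'_\lambda\oplus(\sigma'_\lambda)^c$$
for $\lambda=\lambda_1$, hence for all $\lambda$. Comparing blocks, we see that the same alternative holds for every $\lambda$. If it is (b), then $\M$ is uniform by Lemma \ref{lem:ind}(i).

If it is (a), then $\rho_\lambda=W_\lambda\oplus A'_\lambda$, where $W_\lambda$ and $A'_\lambda$ are induced from Lie-irreducible representations of $\Gal_K$ of dimensions 2 and 1. Put $A_\lambda=\Ind_K^\Q\psi_\lambda$. Since $A_{\lambda_1}\subseteq\rho_{\lambda_1}$, the characteristic polynomials of $A_\lambda$ divide those of $\rho_\lambda$ at Frobenius elements, hence everywhere. Lemma \ref{lem:weak} over $K$, with $\bH=\G^\der(\rho_\lambda\oplus A_\lambda)$, gives $A_\lambda|_K\cong A'_\lambda|_K$. Both traces vanish outside $\Gal_K$, so $A_\lambda\cong A'_\lambda$. Thus $\{W_\lambda\}$ is a compatible system, and it is uniform.
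\end{proof}

\subsection{The Lie-irreducible case}\label{3.2}

We first show that oddness is automatic. Following Matsumoto \cite{Ma23}, we use a residually trivial character to obtain a regular induced representation whose reduction has a polarization of sign 1.

\begin{thm}\label{thm:odd}
Let $p$ be sufficiently large in terms of $n$. Let $r:\Gal_\Q\to\GL_n(\Qp)$ be regular and potentially diagonalizable at $p$, with $\ol r|_{\Q(\zeta_p)}$ irreducible. If $r$ preserves a nondegenerate form of sign $s$ with multiplier $\mu$, then $\mu(c)=s$.
\end{thm}
\begin{proof}
Suppose that $s\mu(c)=-1$. Choose an imaginary quadratic field $K$ such that $\ol r|_{K(\zeta_p)}$ is irreducible. Take $L$ and $\xi$ from Lemma \ref{lem:aux} with $k=2$. Put $t=\Ind_L^\Q\xi$ and $\delta=\det t$. Since $\xi$ is totally even, $t(c)=1$ and $\delta(c)=1$.

Let $K_2$ be the other imaginary quadratic subfield of $KL$. Let $\varphi$ be a de Rham character of $\Gal_{K_2}$ with $\ol\varphi=1$ and Hodge--Tate weights $(h,0)$, where $h$ is large. Put $\theta=(\varphi/\varphi^c)|_{KL}$ and
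$$I=\Ind_{KL}^K(\theta\xi),\qquad X=r|_K\otimes I .$$
The Hodge--Tate weights of $I$ are $\pm h$ at each embedding. So $X$ is regular and potentially diagonalizable, and $\ol X=(\ol r\otimes\ol t)|_K$ is irreducible over $K(\zeta_p)$.

We compute two signs. View $I$ as a space of functions on $\Gal_K$. Since $(\theta\xi)(\theta\xi)^c=1$, the formula
$$\langle f,f'\rangle=\sum_{g\in\Gal_{KL}\backslash\Gal_K}f(g)f'(cgc)$$
defines a symmetric polarization of $I$ with multiplier 1. Thus $X$ has a polarization with multiplier $\mu$ and sign $s\mu(c)=-1$. On the other hand, $t$ preserves an alternating form with multiplier $\delta$. So $(r\otimes t)|_K$ has a polarization with multiplier $\mu\delta$ and sign $-s\mu(c)\delta(c)=1$. Since its reduction $\ol X$ is irreducible, $\ol X$ has a polarization with multiplier $\ol\mu\ol\delta$ and sign 1.

Fix $N$ as in Lemma \ref{lem:adm}. Let $P$ be a finite set of primes containing $p$ and the primes at which $K$, $r$, $t$ or $X$ ramifies. Choose an admissible $F$ such that $X|_F$ is crystalline above $p$, every place above $P$ is split over the maximal totally real subfield of $F$, and $\delta$ is trivial on the decomposition groups at these places.

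We apply \cite[Theorem 4.3.1]{BLGGT14}. For $p\ge2(2n+1)$, it lifts a residual representation of sign 1 that is irreducible over $F(\zeta_p)$, with prescribed multiplier and with prescribed local components at split places, provided that those above $p$ are regular and potentially diagonalizable. We obtain a lift $Y$ of $\ol X|_F$, unramified outside $P$ and polarized of sign 1 with multiplier $\mu\delta$, such that $Y\sim X$ at one place of each conjugate pair above $P$. We have $Y^c\cong Y^\vee\otimes\mu\delta$ and $X^c\cong X^\vee\otimes\mu$, and $\delta$ is locally trivial above $P$. Hence $Y\sim X$ at the other place of each pair too. Outside $P$ both are unramified, so $Y\sim X$ at every finite place.

By the analogue of Theorem \ref{thm:PA} for CM fields \cite[Theorem 4.5.1]{BLGGT14}, there is an admissible $F'\supseteq F$ over which $Y$ is attached to a polarizable cuspidal representation that is unramified above $p$. By Lemma \ref{lem:adm} and Theorem \ref{thm:ALT}(b), $X|_{F'}$ is automorphic. It is irreducible and has a polarization of sign $-1$ with multiplier $\mu$. This contradicts Theorem \ref{thm:sign}(i).
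\end{proof}

Let $\M$ be a regular compatible system of $\Q$ of dimension at most 6. We call $\lambda_1\mid p$ \emph{good} if $p\notin S$, the prime $p$ satisfies Proposition \ref{prop:good}, the Hodge--Tate weights lie in an interval of length $p-2$, and $p$ is large enough for Theorems \ref{thm:PA} and \ref{thm:odd} in dimensions at most 6. Good primes exist.

\begin{prop}\label{prop:sd}
Let $\lambda_1$ be good, and let $W$ be a Lie-irreducible constituent of $\rho_{\lambda_1}$ of self-dual type and dimension $m\ge2$. Then $W$ lies in a uniform strictly compatible system of $\Q$.
\end{prop}
\begin{proof}
The invariant form of $\bH=\G^\der(W)$ is unique up to a scalar, so $\Gal_\Q$ preserves it up to a multiplier $\mu$. Let $s$ be its sign. By Theorem \ref{thm:odd}, $\mu(c)=s$. By Theorem \ref{thm:PA}, $W$ lies in a strictly compatible system $\{W_\lambda\}$ that is automorphic over a totally real field $F$. Extend $\mu$ to a system $\{\mu_\lambda\}$, so that $\mu_\lambda(c)=s$ for all $\lambda$. By Theorem \ref{thm:sign}(i), each $W_\lambda|_F$ preserves a form of sign $s$ with multiplier $\mu_\lambda$.

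Fix $\lambda$. The group $\bH_\lambda=\G^\der(W_\lambda)$ lies in $\SO_m$ if $s=1$, and in $\Sp_m$ if $s=-1$. It has the same rank and weights as $\bH$, by Theorem \ref{thm:SH}. We show that it acts irreducibly, with the same type as $\bH$.

\emph{Type $\Sym^{m-1}\SL_2$.} The group $\bH_\lambda$ has rank one, and its weights are distinct and in arithmetic progression. So $W_\lambda$ is either $\Sym^{m-1}$, or $\Sym^j\oplus\Sym^{j-1}$ with $m=2j+1$. The latter has odd dimension and contains a symplectic summand with multiplicity one. It is therefore neither symplectic nor orthogonal, and is excluded.

\emph{Types $\SO_4$ and $\SO_6$.} These groups have no proper semisimple subgroup of full rank.

\emph{Type $\SL_2\otimes\SO_3$.} Here $s=-1$, the rank is 2, and the weights are $\pm x$ and $\pm x\pm y$. None is zero and no three sum to zero, so there is no block of dimension 1 or 3. Three blocks of dimension 2 would have their weights on at most two lines, whereas ours occupy three. If the blocks had dimensions 2 and 4, the larger would have rank 2, hence type $\Sp_4$ or $\SO_4$. The first would force $\bH_\lambda$ to have rank 3. The second is orthogonal and cannot occur with multiplicity one in a symplectic representation. So there is a single block, and $\SL_2\otimes\SO_3$ is the only self-dual type of dimension 6 and rank 2.

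\emph{Types $\Sp_4$, $\Sp_6$ and $\SO_5$.} The normalizer of $\bH$ in $\GL_m$ is $\mathbb G_m\bH$. After a Tate twist, $\det W$ has infinite order, so $\G(W)=\mathbb G_m\bH$. By Theorem \ref{thm:SH}, $\G(W_\lambda)$ is connected. It therefore equals $\G(W_\lambda|_F)$ and consists of similitudes of the form.

Suppose that $\bH_\lambda$ is a proper subgroup of $\Sp_m$ or $\SO_5$. We claim that $\G(W_\lambda)$ has a quotient $\PGL_2$ in which the image of $c$ is nontrivial.

In the symplectic cases, $\bH_\lambda$ has full rank, so it is a product of smaller symplectic groups. Since $m\le6$, there is a nondegenerate block of dimension 2. It is Galois stable by connectedness, and $c$ acts on it with determinant $\mu_\lambda(c)=-1$. This gives the quotient.

In the remaining case, $\bH_\lambda=\SO_4$ and $\G(W_\lambda)\subseteq\mathbb G_m\times\SO_4$. Write $W_\lambda(c)=\pm(1\oplus g)$ with $g\in\SO_4$. By Theorem \ref{thm:sign}(ii), $g\ne\pm1$. So $g$ is nontrivial in one of the factors of $\SO_4/\{\pm1\}\cong\PGL_2\times\PGL_2$. This proves the claim.

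The resulting representation $\Gal_\Q\to\PGL_2\cong\SO_3$ has dense image and is a summand of $W_\lambda\otimes W_\lambda^\vee$, so it is de Rham. It is regular, since the roots of $\bH_\lambda$ are differences of distinct weights of $W_\lambda$. By Lemma \ref{lem:lift} it equals $\ad^0f$, where $f$ is Lie-irreducible and regular, and $\det f(c)=-1$. By Theorem \ref{thm:FM}, $\ad^0f$ lies in a Serre compatible system $\{\ad^0f_{\lambda'}\}$, with all $f_{\lambda'}$ Lie-irreducible.

Consider the system $\{W_{\lambda'}\oplus\ad^0f_{\lambda'}\}$. At $\lambda$ its semisimple rank is the rank of $\bH$. At $\lambda_1$ its derived group maps onto both $\SO_3$ and the almost simple group $\bH$ of rank at least 2, so its semisimple rank is larger. This contradicts Theorem \ref{thm:SH}.
\end{proof}

The other types can be recognized from their weights.

\begin{prop}\label{prop:nsd}
In a regular compatible system of dimension at most 6, the number and the types of the non-self-dual blocks of $\rho_\lambda$ are independent of $\lambda$.
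\end{prop}
\begin{proof}
Suppose first that some member has two such blocks, necessarily of type $\SL_3$. Then no weight is zero, and some three weights sum to zero. Moreover, either the semisimple rank is 4, or it is 2 and the weights are repeated or occur in opposite pairs. So no member has a block of type $\Sym^2\SL_3$, of type $\SO_3$, or of dimension 1.

If some $\rho_\lambda$ does not have two blocks of type $\SL_3$, its blocks therefore have dimensions $6$, $2+4$ or $2+2+2$. We check that $-1\in\G^\der(\rho_\lambda)$ in each case. For one block this is seen from the list in \S\ref{sec:blocks}. For $2+2+2$, take the product of the central involutions of the simple factors. For $2+4$, consider the factor $\SL_2$ acting on the smaller block. If it acts nontrivially on the larger block, that block has type $\Sym^3\SL_2$ or $\SO_4$, and the central involution acts as $-1$ on both. Otherwise the group is a direct product, and every 4-dimensional type contains $-1$. Thus $-1\in\T'$, and every weight takes the value $-1$ on it. So no three weights sum to zero, a contradiction.

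We may now assume that every member has at most one non-self-dual block. If $\rho_\lambda$ has one and it is not all of $\rho_\lambda$, then it has type $\SL_m$ with $m\ge3$, and this simple factor acts trivially on the other blocks. Hence, for every $\lambda$, the weights of the non-self-dual block (if there is one) are exactly the weights $w$ of $\rho_\lambda$ for which $-w$ is not a weight. By Theorem \ref{thm:SH}, the existence, dimension and rank of this block are independent of $\lambda$, and so is its type.
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{main2}}\label{3.3}

We first show that $\M$ is a direct sum of uniform systems, unless it is in the exceptional case of Theorem \ref{main2}(iii). Three cases are immediate.
\begin{itemize}
\item If the semisimple rank is zero, then every constituent of a given member is induced from a character, and so extends to a uniform system.
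\item If some member has two blocks of type $\SL_3$, then all do, by Proposition \ref{prop:nsd}. By Lemma \ref{lem:ind}, such a member is irreducible if and only if it is isomorphic to its twist by some quadratic character. This condition is independent of $\lambda$. So $\M$ is uniform or exceptional.
\item If neither of these applies, $n=6$, and $\M$ is isomorphic to a quadratic twist of itself, then Proposition \ref{prop:ind3} applies.
\end{itemize}
Assume that we are in none of these cases, and choose a good $\lambda_1$. A constituent of $\rho_{\lambda_1}$ extends to a uniform strictly compatible system if it is induced from a character, or if it is Lie-irreducible of self-dual type (Proposition \ref{prop:sd}). Let $\{A_\lambda\}$ be the sum of the systems so obtained, and write $\rho_{\lambda_1}=W\oplus A_{\lambda_1}$. If $W=0$ we are done. Every constituent of $W$ has dimension at least 3, and one of dimension 3 has type $\SL_3$. As we have excluded two blocks of that type, $W$ is irreducible. We have also excluded induction from dimension 3. This leaves three possibilities.
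\begin{enumerate}[(a)]
\item \emph{$W$ is induced from a 2-dimensional block of a cubic field.} Then $\M$ is uniform by Proposition \ref{prop:ind2}.

\item \emph{$W$ is Lie-irreducible and not of self-dual type.} By Proposition \ref{prop:nsd}, each $\rho_\lambda$ has a unique non-self-dual block $W_\lambda$, of the same type as $W$. It is Galois stable, so $\rho_\lambda=W_\lambda\oplus A'_\lambda$. If $A'_\lambda=0$, then $\M$ is uniform. Otherwise the type is $\SL_m$ with $m\ge3$. The corresponding simple factor of $\G^\der(\rho_\lambda\oplus A_\lambda)$ acts trivially on $A_\lambda\oplus A'_\lambda$, whose blocks have rank at most one. The characteristic polynomials of $A_\lambda$ divide those of $\rho_\lambda$, since this is so at $\lambda_1$. Lemma \ref{lem:weak} gives $A'_\lambda\cong A_\lambda$. Hence $\{W_\lambda\}$ is a uniform compatible system.

\item \emph{$W$ is induced from a 2-dimensional block of a quadratic field.} Let $\eta$ cut out this field. The isomorphism
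$$\rho_\lambda\oplus(A_\lambda\otimes\eta)\cong(\rho_\lambda\otimes\eta)\oplus A_\lambda$$
holds at $\lambda_1$, hence for all $\lambda$. Suppose that $A_\lambda$ and $A_\lambda\otimes\eta$ have a common constituent. By regularity it is isomorphic to its own twist by $\eta$, so it has dimension 2 and equals $A_\lambda$. Then $n=6$ and $\rho_\lambda\cong\rho_\lambda\otimes\eta$, which we have excluded. Hence $A_\lambda\subseteq\rho_\lambda$ for every $\lambda$. The complements form a compatible system, which is uniform by Proposition \ref{prop:ind2}.
\end{enumerate}
In each decomposition that we have found, all the summands but at most one are strictly compatible by construction. So all of them are if $\M$ is. This proves Theorem \ref{main2}(iii). Part (i) follows, since in the exceptional case the dimensions are $3,3$ for every $\lambda$. Theorem \ref{main} is a special case of (i).

It remains to prove (ii). Write $\M=\M_1\oplus\dots\oplus\M_r$ with each $\M_i$ uniform; in the exceptional case take $r=1$ and $\M_1=\M$. The maximal torus $\T$ of $\G_\lambda^\circ$ acts on $\rho_\lambda$ through distinct characters. Indeed, after extension of scalars $\G_\lambda^\circ$ contains the image of a Hodge--Tate cocharacter, and $\rho_\lambda$ is regular.

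Fix $\lambda$ and $\lambda'$, and apply Theorem \ref{thm:SH} to $\bigoplus_i\M_i^{\oplus i}$. The multiplicity of a character of $\T$ records the summand to which it belongs. So, after conjugation, $\G_\lambda^\circ$ and $\G_{\lambda'}^\circ$ have the same tori $\T'\subseteq\T$, and the $\M_i$ give the same decomposition $\mathbb C^n=\bigoplus_iV_i$. The two groups have the same connected centre, because its Lie algebra is the orthogonal complement of $\operatorname{Lie}\T'$ in $\operatorname{Lie}\T$ for the trace form.

The set of roots of $\G^\der(\rho_\lambda)$ is the union of the sets of roots of its images in the $\GL(V_i)$. These are determined by the weights of $V_i$ and the type of its blocks, as follows.
\begin{itemize}
\item If $V_i$ is a single block, then every linear automorphism of its set of weights preserves its set of roots. For $\SO_4$ and $\SO_6$ these automorphisms are the signed permutations, and for the other types in \S\ref{sec:blocks} they lie in the Weyl group.
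\item If $V_i$ has several blocks of dimension greater than one, their type is $\SL_2$, $\SO_3$ or $\SL_3$. The roots are then, respectively, the doubles of the weights, the nonzero weights, or the differences $w_1-w_2$ for weights satisfying $w_1+w_2+w_3=0$.
\end{itemize}
So $\G_\lambda^\circ$ and $\G_{\lambda'}^\circ$ have the same roots. They also have the same coroots, which are determined by the roots and the trace form. Hence there is an isomorphism between them that is the identity on $\T$. It matches the characters of the two tautological representations, so it is given by conjugation in $\GL_n$. \qed

\end{document}
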